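\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\triv{{\mathbf 1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

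\begin{document}

\title{Larsen's conjecture and exact growth of ranks of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns a conjecture of M. Larsen \cite{Lar}:

\begin{conjecture}
\label{larsen}
Let $K$ be an infinite field, finitely generated over its prime field, and let
$G$ be a finitely generated subgroup of its absolute Galois group.
Then every elliptic curve $E/K$ has infinite rank over the fixed field of $G$.
\end{conjecture}

For $K=\Q$ it was proved by Im \cite{Im} when $G$ is cyclic, and by Choi and
Im \cite{CI} when $E$ has analytic rank at most 1.
T. and V. Dokchitser \cite{DD} showed for all $E/\Q$ and all $G$ that the
analytic rank and the Selmer ranks at odd primes are unbounded in $\bar\Q^G$.
Their proof gives fields $F\subset\bar\Q^G$ of arbitrarily large degree over
which the analytic rank is at least $([F:\Q]-2)/2$.
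Im and Larsen \cite{IL} have since proved Conjecture \ref{larsen} in
characteristic~0. They find points one at a time in extensions of bounded
degree, so the rank that they guarantee is logarithmic in $[F:\Q]$.
We show that the Mordell--Weil rank itself grows at the linear rate of
\cite{DD}, and we replace the inequality by an exact formula:

\begin{theorem}
\label{main1}
Let $E/\Q$ be an elliptic curve and $G\subset\Gal(\bar\Q/\Q)$ a finitely
generated subgroup. Let $p\ge5$ be a prime of good ordinary reduction with
$E[p]$ irreducible. There is a tower
$F_1\subset F_2\subset\cdots\subset\bar\Q^G$ with $[F_k:\Q]=p^k$, such that
for every $F=F_k$ and every prime $q$,
\begin{equation}
\tag{$*$}
\begin{split}
  \rk E/F-\rk E/\Q &= \rk_{an}E/F-\rk_{an}E/\Q\\
                   &= \rk_qE/F-\rk_qE/\Q = \frac{[F:\Q]-1}2 .
\end{split}
\end{equation}
\end{theorem}

Here $\rk$ is the Mordell--Weil rank, $\rk_q$ is the $\Z_q$-corank of the
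$q^\infty$-Selmer group, and $\rk_{an}E/F=\ord_{s=1}L(E/F,s)$; for our fields
the $L$-function is entire. Every $E/\Q$ has infinitely many such primes $p$,
so the theorem applies to all elliptic curves over $\Q$, of any rank and with
or without complex multiplication.

For curves of small rank, every odd degree occurs:

\begin{theorem}
\label{main2}
Let $E/\Q$ be an elliptic curve with $\rk_{an}E/\Q\le1$ and with no rational
isogeny of odd prime degree. Let $G\subset\Gal(\bar\Q/\Q)$ be finitely
generated. For every odd $d\ge1$ there is a field $F\subset\bar\Q^G$ of
degree $d$ satisfying $(*)$. In particular, the ranks of $E$ over number
fields in $\bar\Q^G$ are exactly the integers $\ge\rk E/\Q$.
\end{theorem}

\begin{remark}
The right-hand side of $(*)$ is the most that root numbers can predict in odd
degree. Indeed, $\Ind_F^\Q\triv$ then contains no quadratic character, so it
has at most $([F:\Q]-1)/2$ non-trivial self-dual irreducible constituents.
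Honda's conjecture \cite{Hon} would imply that the rank of $E$ never grows
faster than linearly in the degree.

One would like Theorem \ref{main2} with no hypothesis on $E$. We do not prove
this: for general $E$ we obtain only the degrees in Theorem \ref{main1}.
Nor do we address Larsen's conjecture for abelian varieties of higher
dimension.
\end{remark}

As in \cite{DD}, our fields lie in generalised dihedral extensions of $\Q$.
The points are Heegner points. By Cornut \cite{Cor} and Vatsal \cite{Vat},
these give linear growth in anticyclotomic $\Z_p$-extensions, but such an
extension has a finitely generated Galois group and may meet $\bar\Q^G$ only
in $\Q$. We need instead the following result in the horizontal direction.

\begin{proposition}
\label{nonvan}
Let $E/\Q$ have conductor $N$, and let $p$ be as in Theorem \ref{main1}.
Let $M$ be an imaginary quadratic field in which all primes dividing $2pN$
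split. There is an infinite group $X$ of ring class characters of $M$, of
exponent $p$, such that $L(E/M,\chi,s)$ has a simple zero at $s=1$ for every
non-trivial $\chi\in X$. Their conductors are squarefree and prime to $N$ and
to the discriminant of $M$.
\end{proposition}

The group $X$ does not depend on $G$, and the field that it cuts out has the
following properties.

\begin{corollary}
\label{omega}
For every elliptic curve $E/\Q$ there is an infinite Galois extension
$\Omega/\Q$ such that $E$ has infinite rank over every subfield of $\Omega$ of
infinite degree. Every $F\subset\Omega$ of odd degree satisfies $(*)$, and
$\sha(E/F)$ is finite if and only if $\sha(E/\Q)$ is finite.
\end{corollary}

The main input to Proposition \ref{nonvan} is Kolyvagin's conjecture, proved
for these $p$ by Burungale, Castella, Grossi and Skinner \cite{BCGS}, following
work of W.~Zhang \cite{Zha}. The idea of spreading a single non-vanishing
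result to many characters of $p$-power order by congruences comes from the
horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN};
Theorem \ref{main2} is a Heegner point version of their method.
Lemmas \ref{cheb} and \ref{rigid} are variants of standard arguments of
Kolyvagin, McCallum, Mazur--Rubin and Howard \cite{Kol,McC,MR,How}.
To these we add the simultaneous control of Selmer groups in
Lemma \ref{core}, and the deformation of Kolyvagin's derivative in
Lemma \ref{twist}.

\medskip
\noindent
{\bf Notation.}
We write $N$ for the conductor of $E$, $a_\ell$ for its traces of Frobenius,
and $G_k$ for the absolute Galois group of a field $k$.
Throughout, $M$ is an imaginary quadratic field in which all primes dividing
$2N$ split. Its discriminant $D$ is therefore odd, and $\O_M^\times=\{\pm1\}$.
For squarefree $n$ prime to $ND$, let $H_n$ be the ring class field of
conductor $n$, and put $\G_n=\Gal(H_n/M)$.
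Then $\Gal(H_n/H_1)=\prod_{\ell|n}\Gamma_\ell$, where $\Gamma_\ell$ is the
inertia group at $\ell$. It is cyclic, of order $\ell+1$ if $\ell$ is inert in
$M$ and $\ell-1$ if $\ell$ splits.
Ring class characters will be characters of these groups $\G_n$.
Tensor products are over $\Z$, and we fix embeddings of $\bar\Q$ into
$\mathbb C$ and $\bar\Q_p$.

\section{Proof of Theorem \ref{main1}}

Fix a modular parametrisation of $E$ sending $\infty$ to $0$, and let
$y_n\in E(H_n)$ be the Heegner points of \cite{Gro} \S3.
For a prime $\ell\nmid nND$ they satisfy
\begin{equation}
\label{trace}
  \Tr_{H_{n\ell}/H_n}y_{n\ell}=
  \begin{cases}
    a_\ell\,y_n & \text{if $\ell$ is inert,}\\
    (a_\ell-\Frob_{\mathfrak l}-\Frob_{\bar{\mathfrak l}})\,y_n
      & \text{if $\ell=\mathfrak l\bar{\mathfrak l}$,}
  \end{cases}
\end{equation}
see \cite{Gro} Prop. 3.7 and \cite{Nek} \S4.
For a character $\chi$ of $\G_n$ put
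$$
  y_n^\chi=\sum_{g\in\G_n}\chi(g)\,gy_n\in E(H_n)\otimes\bar\Q .
$$
Call $\chi$ {\em non-vanishing\/} if $y_n^\chi\ne0$ for some $n$.
By \eqref{trace} we may then take $n$ to be the conductor of $\chi$.

The function $L(E/M,\chi,s)$ is entire and has sign $-1$.
We use two theorems about it and about $y_n^\chi$.
\begin{itemize}
\item It has a simple zero at $s=1$ if and only if $\chi$ is non-vanishing
(the Gross--Zagier formula, \cite{CST} Thm. 1.1).
\item Suppose that $\chi$ is non-vanishing, and that the field $L$ it cuts out
does not contain a field of complex multiplication of $E$. Then the
$\chi$-part of $E(L)$ has rank 1 and the $\chi$-part of $\sha(E/L)$ is finite
(the main theorem of \cite{Nek}, extending work of Kolyvagin and of
Bertolini--Darmon).
\end{itemize}

\begin{lemma}
\label{ranks}
Let $L/M$ be a subextension of $H_n/M$ of odd degree $d$, all of whose
non-trivial characters are non-vanishing. Then every $F\subset L$ of degree
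$d$ over $\Q$ satisfies $(*)$, and $\sha(E/F)$ is finite if and only if
$\sha(E/\Q)$ is.
\end{lemma}

\begin{proof}
We have $\Gal(L/\Q)=\Gal(L/M)\rtimes C_2$, with $C_2$ acting by inversion, and
$L=FM$. Hence
$$
  \Ind_F^\Q\triv=\triv\oplus\bigoplus_{\{\chi,\chi^{-1}\}}\Ind_M^\Q\chi,
$$
the sum taken over the $(d-1)/2$ pairs of non-trivial characters.
Each pair contributes a simple zero to $L(E/F,s)$.

The only quadratic field in $L$ is $M$. It is not a field of complex
multiplication of $E$, since such a field is ramified only at primes dividing
$N$. So each pair contributes exactly 1 to $\rk E/F$.

Finally, $\Res_{F/\Q}E$ is isogenous to $E\times B$, where $B$ is the kernel
of the trace map. Up to finite groups, $\sha(B/M)$ is the part of $\sha(E/L)$
belonging to the non-trivial characters. It is therefore finite, and so is
$\sha(B/\Q)$. This proves the statements about $\rk_q$ and $\sha$.
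\end{proof}

We now deduce Corollary \ref{omega} and Theorem \ref{main1} from
Proposition \ref{nonvan}. Let $\Omega/M$ be the extension cut out by $X$.
If $F\subset\Omega$ has odd degree, Lemma \ref{ranks} applies with $L=FM$.
Every number field in $\Omega$ has a subfield of odd degree and of index at
most 2. The corollary follows.

The group $G\cap G_M$ is finitely generated, so the characters in $X$ that are
trivial on it form a subgroup $X'$ of finite index. Let $\Omega'$ be the field
cut out by $X'$. The image of $G$ in $\Gal(\Omega'/\Q)$ meets
$\Gal(\Omega'/M)$ trivially, so it lies in $\{1,s\}$ for some involution $s$
that is non-trivial on $M$.
Choose $L_1\subset L_2\subset\cdots\subset\Omega'$ with $[L_k:M]=p^k$, and let
$F_k$ be the subfield of $L_k$ fixed by $s$. This proves Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

The two lemmas of this section will be used again in the next one.
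Let $p$ be an odd prime, and $\O$ the ring of integers of a finite extension
of $\Q_p$ containing the values of the characters in question.

\begin{lemma}
\label{chars}
Let $n_1,n_2,\ldots>1$ be squarefree, pairwise coprime and prime to $ND$.
Let $a\ge1$, and suppose that $p^a$ divides $|\Gamma_\ell|$ for every prime
$\ell$ dividing some $n_j$. Let $G'\subset G_M$ be finitely generated.
Then there are ring class characters $\chi_1,\chi_2,\ldots$ of order $p^a$
such that
\begin{enumerate}
\item Each $\chi_i$ is trivial on $G'$.
\item Their conductors are pairwise coprime non-empty products of the $n_j$.
\item $\chi_i$ has order $p^a$ on $\Gamma_\ell$ for each $\ell$ dividing its
conductor.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a character $\xi_j$ of $\G_{n_j}$ having order $p^a$ on $\Gamma_\ell$
for all $\ell|n_j$. Then $\xi_j^{p^a}$ is a character of $\G_1$, so
$\xi_j^e=1$ for $e=p^a|\G_1|$. The pair $(\xi_j^{p^a},\xi_j|_{G'})$ takes only
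finitely many values. Choose disjoint sets $J_1,J_2,\ldots$, each consisting
of $e$ indices with the same pair, and put $\chi_i=\prod_{j\in J_i}\xi_j$.
\end{proof}

\begin{lemma}
\label{ramsey}
Let $\chi_1,\chi_2,\ldots$ be characters of $G_M$ of order $p^a$, and $A$ a
finite $\O$-module. For each $k$, suppose given a function
$$
  f_k:\langle\chi_1,\ldots,\chi_k\rangle\to A,\qquad
  f_k(\chi)=\sum_g\chi(g)\alpha_{k,g},
$$
where the sum is finite and $\alpha_{k,g}\in A$.
Write $\chi_I=\prod_{i\in I}\chi_i$. There are disjoint non-empty finite sets
$I_1,I_2,\ldots$ such that each
$\chi\in\langle\chi_{I_1},\chi_{I_2},\ldots\rangle$ satisfies
$f_k(\chi)=f_k(\triv)$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Put $(\Delta_\psi f)(\chi)=f(\psi\chi)-f(\chi)$. Applying $\Delta_\psi$ to
$f_k$ multiplies $\alpha_{k,g}$ by $\psi(g)-1$, which lies in the maximal ideal
of $\O$. So there is an $e$, independent of $k$, such that any product of $e$
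of these operators kills $f_k$. As $A$ is finite, a subsequence of the $f_k$
converges pointwise to a function $f$ on $\langle\chi_1,\chi_2,\ldots\rangle$
with the same property. It suffices to make $f$ constant on
$\langle\chi_{I_1},\chi_{I_2},\ldots\rangle$.

Suppose $f$ is constant on $Y=\langle\chi_{I_1},\ldots,\chi_{I_j}\rangle$,
with $j\ge0$. The function
$$
  \Phi(\chi)=\bigl(f(\eta\chi^u)\bigr)_{\eta\in Y,\ 0\le u<p^a}
$$
is also killed by any $e$ difference operators. Writing
$\Delta_J=\prod_{i\in J}\Delta_{\chi_i}$, we get
$$
  \Phi(\chi_I)=\sum_{J\subset I,\ |J|<e}(\Delta_J\Phi)(\triv).
$$
By Ramsey's theorem, there is an infinite set of unused indices within which
$(\Delta_J\Phi)(\triv)$ depends only on $|J|$. Let $I_{j+1}$ consist of $p^b$
of them, with $b$ so large that $\binom{p^b}i$ kills $A$ for $0<i<e$.
Then $\Phi(\chi_{I_{j+1}})=\Phi(\triv)$, so $f$ is constant on
$\langle Y,\chi_{I_{j+1}}\rangle$.
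\end{proof}

Suppose that $E[p]$ is irreducible and $p$ splits in $M$. Complex conjugation
has eigenvalues $1$ and $-1$, so $E[p]$ is absolutely irreducible.
As $D$ is prime to $pN$, the groups $G_M$ and $G_\Q$ have the same image on
every $E[p^t]$. So $E[p]$ is absolutely irreducible over $M$, and has no
non-zero invariants over an abelian extension of $M$. Hence
\begin{equation}
\label{notors}
  E(H_n)[p]=0,\qquad\text{and $E(H_n)\otimes\O$ is a free $\O$-module.}
\end{equation}

We now prove Theorem \ref{main2}. Since $\rk_{an}E/\Q\le1$, by \cite{BFH} we
can choose $M$ so that all primes dividing $2dN$ split and $\rk_{an}E/M=1$.
Then the trivial character is non-vanishing. We construct a ring class
character of order $d$, trivial on $G'=G\cap G_M$, all of whose powers are
non-vanishing. This suffices. The image of $G$ in the corresponding dihedral
group has order at most 2, so it fixes a subfield of degree $d$, and
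Lemma \ref{ranks} applies.

We add the primes dividing $d$ one at a time. Suppose that $p^a$ exactly
divides $d$, and that $\psi$ has order prime to $p$, is trivial on $G'$, and
has all its powers non-vanishing. Let $c$ be the conductor of $\psi$ and $c_i$
that of $\psi^i$.

The commutator subgroup of $\Gal(M(E[p])/M)$ is non-trivial and normal, so by
irreducibility it is not a $p$-group. It therefore contains an element
$\ne1$ of order prime to $p$. This element has determinant 1, hence trace
$\ne2$, and it lifts to an element of $G_M$ that is trivial on
$H_c(\zeta_{p^a})$. By Chebotarev's theorem, infinitely many primes $\ell$
split completely in $H_c(\zeta_{p^a})$ and have $a_\ell\not\equiv2\bmod p$.
Apply Lemma \ref{chars} to those not dividing $cND$, and let $m_k$ be the
product of the conductors of $\chi_1,\ldots,\chi_k$.

Choose $t$ so that no $y_{c_i}^{\psi^i}$ lies in $p^tE(H_{c_i})\otimes\O$.
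By \eqref{trace},
$$
  y_{c_im_k}^{\psi^i}=\prod_{\ell|m_k}(a_\ell-2)\cdot y_{c_i}^{\psi^i}.
$$
The product is a $p$-adic unit, and $E(H_{c_i})/p^t$ injects into
$E(H_{c_im_k})/p^t$ by \eqref{notors}. So there are $\O$-linear maps
$\phi_{k,i}:E(H_{c_im_k})\otimes\O\to\O/p^t$ that are non-zero on these
points. Apply Lemma \ref{ramsey} to
$$
  f_k(\chi)=\bigl(\phi_{k,i}(y_{c_im_k}^{\psi^i\chi})\bigr)_i,
$$
with $i$ running modulo the order of $\psi$. Every coordinate of $f_k(\triv)$
is non-zero, so all the characters $\psi^i\chi_{I_1}^j$ are non-vanishing.
As $\chi_{I_1}$ has order $p^a$ and is trivial on $G'$, we may replace $\psi$
by $\psi\chi_{I_1}$ and continue.

\section{Proof of Proposition \ref{nonvan}}

For $t\ge1$, let $\cP_t$ be the set of primes $\ell$ that are inert in $M$ and
satisfy $\ell+1\equiv a_\ell\equiv0\bmod p^t$. Let $\cN_t$ be the set of
squarefree products of such primes, including 1.
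If $\ell\in\cP_t$, then $G_{M_\ell}$ acts trivially on $E[p^t]$.
Moreover $\ell\O_M$ splits completely in $H_n$ when $\ell\nmid n$.
Superscripts $\pm$ denote eigenspaces and components under complex
conjugation $\tau$.

We recall the local theory, see \cite{How} \S1. For $\ell\in\cP_1$,
$$
  V_\ell=H^1(M_\ell,E[p])=\Hom(G_{M_\ell},E[p])=U_\ell\oplus T_\ell .
$$
Here $U_\ell$ consists of the unramified homomorphisms and is the Kummer image
of $E(M_\ell)$, while $T_\ell$ consists of those that factor through
$\Gamma_\ell$. The Tate pairing is symmetric. It makes $V_\ell^+$ and
$V_\ell^-$ orthogonal hyperbolic planes, with isotropic lines $U_\ell^\pm$ and
$T_\ell^\pm$. We write $x_\ell$ for the localisation of a global class $x$.

For $m\in\cN_1$, define $\Sel(m)\subset H^1(M,E[p])$ by the condition $T_\ell$
at $\ell|m$ and the Kummer condition elsewhere.
For a finite set $S\subset\cP_1$ prime to $m$, define $\Sel^S(m)$ by dropping
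the conditions at $S$. By Poitou--Tate duality, the image of $\Sel^S(m)^\pm$
in $V_S^\pm=\bigoplus_{\ell\in S}V_\ell^\pm$ is Lagrangian, that is, its own
orthogonal complement.

Note that $\dim\Sel(1)$ is odd. Indeed, $E/M$ has root number $-1$, so
$\rk_pE/M$ is odd by the $p$-parity theorem for $E$ and its quadratic twist
(\cite{DD2} Thm. 1.4). Also $E(M)[p]=0$, and the Cassels--Tate pairing is
alternating.

\begin{lemma}
\label{cheb}
Let $C^\pm\subset H^1(M,E[p])^\pm$ be finite subspaces and
$\phi^\pm:C^\pm\to\F_p$ linear forms. For every $t$ there are infinitely many
$\ell\in\cP_t$ such that localisation at $\ell$ has kernel $\ker\phi^+$ on
$C^+$ and $\ker\phi^-$ on $C^-$.
\end{lemma}

\begin{proof}
The image of $G_M$ on $E[p]$ contains a scalar $\ne1$. To see this, recall
that it either contains $\SL_2(\F_p)$ or has projective image dihedral, $A_4$,
$S_4$ or $A_5$ (\cite{Ser} \S2). The latter groups have no cyclic quotient of
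order $p-1\ge4$, whereas the determinant is surjective.
Put $k=M(E[p^t])$. The $p^{t-1}$-th power of a lift of this scalar is central
in $\Gal(k/M)$, so $H^1(k/M,E[p])=0$.

Thus $C=C^+\oplus C^-$ injects into $\Hom(G_k,E[p])$. The image of $G_k$ in
$\Hom(C,E[p])$ is a $G_M$-submodule on which no non-zero $c\in C$ vanishes.
By absolute irreducibility it is everything.
Let $e^\pm$ span $E[p]^\pm$, and choose $h\in G_k$ with
$c(h)=\phi^\pm(c)e^\pm$ for $c\in C^\pm$. Then
$$
  c((\tau h)^2)=\pm\tau c(h)+c(h)=2\phi^\pm(c)e^\pm .
$$
Take the primes $\ell$ with Frobenius $\tau h$ in the extension of $k$ cut out
by $C$.
\end{proof}

\begin{lemma}
\label{core}
For every finite set $S\subset\cP_t$ there is $m\in\cN_t$, with $m>1$ and $m$
prime to $S$, such that $\dim\Sel(md)=1$ for every divisor $d$ of
$\prod_{\ell\in S}\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{cheb} we may enlarge $S$ so that $\Sel(1)$ injects into $V_S$.
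Then so does $\Sel^S(1)$.

Call two Lagrangians in $V_S^\pm$ {\em adjacent\/} if they meet in a
hyperplane of each. A hyperplane in a Lagrangian lies in exactly one other
Lagrangian, and any two Lagrangians are joined by a chain of adjacent ones.
They fall into two families, according to the parity of the dimension of
their intersection with $\bigoplus_{\ell\in S}U_\ell^\pm$.
Adjacent Lagrangians lie in opposite families.

Suppose that $\Sel^S(m)$ injects into $V_S$, with image
$\Lambda^+\oplus\Lambda^-$. Given hyperplanes $\Pi^\pm\subset\Sel^S(m)^\pm$,
choose a new prime $\ell\in\cP_t$ at which they are the kernels of
localisation. We claim that $\Sel^S(m\ell)^\pm$ maps isomorphically onto the
Lagrangian adjacent to $\Lambda^\pm$ along $\Pi^\pm$.
Fix $x\in\Sel^S(m)^\pm$ outside $\Pi^\pm$. For $x'\in\Sel^S(m\ell)^\pm$,
global reciprocity gives
$$
  \sum_{v\in S}\langle x_v,x'_v\rangle=-\langle x_\ell,x'_\ell\rangle .
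$$
The right-hand side is zero exactly when $x'_\ell=0$, that is, when
$x'\in\Pi^\pm$. So $\Sel^S(m\ell)^\pm$ injects into $V_S^\pm$. Its image is a
Lagrangian that contains $\Pi^\pm$ and is not orthogonal to $x$, as claimed.

Since $\dim\Sel(1)$ is odd, for $m=1$ the Lagrangians $\Lambda^+$ and
$\Lambda^-$ have opposite parities. Two chains of even length can be brought
to the same positive length by stepping back and forth. By the claim, every
pair of Lagrangians with these parities therefore arises from some $m>1$.

Number the primes in $S$ from $1$ to $s$. Identify both $V_S^+$ and $V_S^-$
with the space having hyperbolic basis $u_1,t_1,\ldots,u_s,t_s$, where $u_i$
spans $U^\pm$ and $t_i$ spans $T^\pm$ at the $i$th prime.
For $I\subset\{1,\ldots,s\}$, let $Z_I$ be spanned by the $t_i$ with $i\in I$
and the $u_i$ with $i\notin I$. If $d$ corresponds to $I$, then
$\Sel(md)^\pm\cong\Lambda^\pm\cap Z_I$. So it remains to find Lagrangians
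$\Lambda_0,\Lambda_1$ with
$$
  \dim(\Lambda_0\cap Z_I)+\dim(\Lambda_1\cap Z_I)=1\qquad\text{for all $I$.}
$$

Let $B_r$ be the skew-symmetric $r\times r$ matrix with all entries above the
diagonal equal to 1. If $B_rx=0$, then subtracting consecutive rows gives
$x_{i+1}=-x_i$. The first row now shows that $\ker B_r$ has dimension 0 for
even $r$ and 1 for odd $r$. Put
\begin{align*}
  \Lambda_0&=\Bigl\{\sum_i \bigl(x_it_i+(B_sx)_iu_i\bigr)
     : x\in\F_p^s\Bigr\},\\
  \Lambda_1&=\Bigl\{\sum_i \bigl(x_it_i+((B_sx)_i+z)u_i\bigr)
     : x\in\F_p^s,\ z\in\F_p,\ \sum_ix_i=0\Bigr\}.
\end{align*}
Both are isotropic of dimension $s$. We have
$\Lambda_0\cap Z_I\cong\ker B_{|I|}$ and, taking $z$ as the last coordinate,
$\Lambda_1\cap Z_I\cong\ker B_{|I|+1}$. The result follows.
\end{proof}

\begin{lemma}
\label{rigid}
Fix $n\in\cN_t$, and let $m$ range over its multiples in $\cN_t$.
Suppose given classes $b(m)\in\Sel(m)$, not all zero, such that for all
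$\ell\in\cP_t$ not dividing $m$,
\begin{equation}
\label{fs}
  b(m\ell)^\pm_\ell\ne0\iff b(m)^\mp_\ell\ne0 .
\end{equation}
Then $b(m)\ne0$ whenever $\dim\Sel(m)=1$.
\end{lemma}

\begin{proof}
Suppose that $b(m_0)^\epsilon\ne0$ and that $\Sel(m)$ is spanned by $z\ne0$.
We argue by induction on the number of primes dividing exactly one of $m_0$
and $m$. If there are none, we are done. Otherwise let $\ell'$ be one of them;
it does not divide $n$.

Let $m_0'$ be the part of $m_0$ prime to $\ell'$.
The space $\Sel^{\{\ell'\}}(m_0')^{-\epsilon}$ maps onto a line, so it contains
some $x\ne0$. At most two of $b(m_0)^\epsilon$, $x$, $z$ lie in either
eigenspace. Hence Lemma \ref{cheb} gives $\ell\in\cP_t$, not dividing $m_0m$,
at which all three have non-zero localisation.

By \eqref{fs}, the class $b(m_0\ell)^{-\epsilon}$ pairs non-trivially with $x$
at $\ell$. Away from $\ell$ and $\ell'$ the two classes satisfy the same
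isotropic conditions. So $b(m_0\ell)^{-\epsilon}_{\ell'}\ne0$ by global
reciprocity. Put $m_1=m_0\ell/\ell'$ if $\ell'|m_0$, and $m_1=m_0\ell\ell'$
otherwise. Then $b(m_1)\ne0$, by \eqref{fs} at $\ell'$.

The image of $\Sel^{\{\ell\}}(m)^\pm$ in $V_\ell^\pm$ is an isotropic line.
It is $U_\ell^\pm$ for the sign of $z$, and $T_\ell^\pm$ for the other sign.
Therefore $\Sel(m\ell)$ is a line that injects into $V_\ell$.
By induction applied to $m_1$ and $m\ell$, we have $b(m\ell)\ne0$.
So $b(m\ell)_\ell\ne0$, and $b(m)\ne0$ by \eqref{fs}.
\end{proof}

From now on $\O=\Z_p[\zeta_p]$, with uniformiser $\pi$.
Fix a generator $\sigma_\ell$ of each $\Gamma_\ell$.
For $m\in\cN_1$ and a character $\chi$ of $\G_m$ with $\chi^p=\triv$, put
\begin{equation}
\label{defP}
  D_\ell^\chi=\sum_{0\le j<i\le\ell}\chi(\sigma_\ell^j)\,\sigma_\ell^i,
  \qquad
  P_m^\chi=\sum_s\chi(s)\,s\prod_{\ell|m}D_\ell^\chi\,y_m .
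\end{equation}
Here $s$ runs through representatives in $\G_m$ of the elements of $\G_1$,
chosen independently of $\chi$, and $P_m^\chi$ lies in $E(H_m)\otimes\O$.
We write $P_m^\chi\equiv0\bmod p^t$ if it is divisible by $p^t$ in this module.

For $\chi=\triv$ these are Kolyvagin's derived points. Our hypotheses say that
$p\ge5$ is good, ordinary and split in $M$, that $E[p]$ is irreducible, that
the primes dividing $N$ split, and that $D$ is odd and $\ne-3$.
Under these conditions Kolyvagin's conjecture holds, by \cite{BCGS} Thm. A
with the main conjecture of \cite{BCS}:
\begin{equation}
\label{kolconj}
  P_m^\triv\not\equiv0\bmod p^t\quad\text{for some $t\ge1$ and $m\in\cN_t$.}
\end{equation}

\begin{lemma}
\label{twist}
Let $\chi$ be a ring class character of conductor $n\in\cN_{t+1}$, with
$\chi^p=\triv$. Suppose it is trivial on the decomposition groups at the
primes dividing $N$. Let $m$ range over the multiples of $n$ in $\cN_t$.
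\begin{enumerate}
\item If $P_m^\chi\not\equiv0\bmod p^t$ for some $m$, then the same holds for
every $m$ with $\dim\Sel(m)=1$.
\item If $P_n^\chi\not\equiv0\bmod p^t$, then $\chi$ is non-vanishing.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop $\chi$ from the notation in \eqref{defP}. Let $G_M$ act on
$E(\bar\Q)\otimes\O$ by $g*x=\chi(g)gx$, and let $W=E[p^t]\otimes\O$ be the
$p^t$-torsion submodule. Let $Y_m\subset E(H_m)\otimes\O$ be the $\O$-span of
the conjugates of the points $y_d$ with $d|m$.
Put $\omega_\ell=\chi(\sigma_\ell)$, so that $\omega_\ell\ne1$ exactly when
$\ell|n$, and put $\Tr_\ell=\sum_{i=0}^\ell\sigma_\ell^i$.

(2) For $\ell|n$ we have
$\sum_{i=0}^\ell\omega_\ell^i\sigma_\ell^i=(\omega_\ell-1)D_\ell+\Tr_\ell$.
Multiply these identities together and use \eqref{trace}. Since $p^t$ divides
$a_\ell/(\omega_\ell-1)$, we get
$$
  y_n^\chi\in\prod_{\ell|n}(\omega_\ell-1)\cdot(P_n+p^tY_n).
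$$
By \eqref{notors}, this set does not contain 0.

(1) We construct classes to which Lemma \ref{rigid} applies. We have
\begin{equation}
\label{telescope}
  (\omega_\ell\sigma_\ell-1)D_\ell=
  \begin{cases}
    \ell+1-\Tr_\ell & \text{if $\ell\nmid n$,}\\
    -\Tr_\ell & \text{if $\ell|n$.}
  \end{cases}
\end{equation}
With \eqref{trace}, this shows that $P_m$ is $*$-invariant modulo $p^tY_m$,
and independent of the representatives $s$ modulo $p^tY_m$.
Choose $R_m\in E(\bar\Q)\otimes\O$ with $p^tR_m=P_m$, and define a cocycle
$G_M\to W$ by
$$
  c_m(g)=(g*R_m-R_m)-\frac{g*P_m-P_m}{p^t},
$$
the division taking place in the free module $Y_m$. Its restriction to $H_m$
is the Kummer cocycle of $P_m$. Its class depends only on $P_m\bmod p^t$, and
is zero if and only if $P_m\equiv0\bmod p^t$.

The map $x\mapsto x\otimes p/\pi$ identifies $E[p]$ with $W[\pi]$.
All composition factors of $W$ are isomorphic to $E[p]$, so no subquotient has
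non-zero invariants, and $H^1(M,E[p])=H^1(M,W)[\pi]$.
Let $j$ be maximal such that some class $\pi^jc_m$ is non-zero, and put
$$
  b(m)=\pi^jc_m\in H^1(M,E[p]).
$$
These classes are not all zero. It suffices to prove that $b(m)\in\Sel(m)$ and
that \eqref{fs} holds.

{\em Primes $v\nmid m$.}
The image of $c_m$ in $H^1(M_v,E\otimes\O)$ is represented by
$g\mapsto-(g*P_m-P_m)/p^t$. This is a cocycle with values in $Y_m$, on the
Galois group of the unramified extension $H_{m,w}/M_v$, where $w|v$.
Over a field $k$ on which $\chi$ is trivial, the map
$H^1(k,E)[p]\to H^1(k,E)\otimes\O$ given by $x\mapsto x\otimes p/\pi$ is
injective, because $p/\pi\notin p\O$.

It follows that $b(m)$ dies in $H^1(H_{m,w},E)$. If $v\nmid N$, it then dies
in $H^1(M_v,E)$, as the unramified cohomology of $E$ vanishes at primes of good
reduction (\cite{Mil} Prop. I.3.8).

If $v|N$, then $\chi$ is already trivial on $G_{M_v}$. Up to a torsion point in
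$E(\Q)$, every conjugate of $y_d$ lies in the identity component $E^0$ of the
N\'eron model at $v$ (\cite{Gro}, proof of Prop. 6.2). As $E(\Q)[p]=0$, the
cocycle takes values in $E^0\otimes\O$. The unramified cohomology of $E^0$
vanishes, so again $b(m)$ dies in $H^1(M_v,E)$.

{\em Primes $\ell|m$.}
Fix a prime $w$ of $\bar\Q$ above $\ell$, and denote reduction by a tilde.
Write $P_m=D_\ell Q$ with $Q\in Y_m$. The inertia group $\Gamma_\ell$ acts
trivially on reductions. So $\tilde P_m$ is $\tilde Q$ times the sum of the
coefficients of $D_\ell$, which is
$$
  \frac{\ell(\ell+1)}2\quad\text{if $\ell\nmid n$},\qquad
  \frac{\ell+1}{1-\omega_\ell}\quad\text{if $\ell|n$}.
$$
In both cases this is divisible by $p^t$. As $\ell\ne p$, the point $P_m$ is
divisible by $p^t$ over $H_{m,w}$. So the homomorphism $b(m)_\ell$ vanishes on
the absolute Galois group of $H_{m,w}$, that is, $b(m)_\ell\in T_\ell$.

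{\em The relation \eqref{fs}.}
Let $\ell\in\cP_t$ with $\ell\nmid m$, so that $G_{M_\ell}$ acts trivially on
$W$ and on $H_m$. Let $\varphi$ be the Frobenius endomorphism of
$\tilde E/\F_\ell$. The Eichler--Shimura congruence says that
$\tilde y_{m\ell}=\varphi\tilde y_m$ at every prime above $\ell$
(\cite{Gro} Prop. 3.7). Choosing the representatives $s$ compatibly, we can
therefore write
$$
  P_{m\ell}=D_\ell Q,\qquad \Tr_\ell Q=a_\ell P_m,\qquad
  \tilde Q=\varphi\tilde P_m .
$$
Let $\sigma$ lift $\sigma_\ell$ to the inertia group at $w$, and let
$\Frob\in G_{M_\ell}$ be a Frobenius element. Using \eqref{telescope} and
$\varphi^2-a_\ell\varphi+\ell=0$, we find
$$
  \tilde c_{m\ell}(\sigma)=\frac{a_\ell-(\ell+1)\varphi}{p^t}\,\tilde P_m,
  \qquad
  \tilde c_m(\Frob)=(\varphi^2-1)\tilde R_m
   =\frac{a_\ell\varphi-(\ell+1)}{p^t}\,\tilde P_m .
$$
Now $\varphi^2\tilde P_m=\tilde P_m$, and reduction is injective on $W$.
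Multiplying by $\pi^j$ gives
$$
  b(m)(\Frob)=\varphi\bigl(b(m\ell)(\sigma)\bigr).
$$
Evaluation at $\Frob$ identifies $U_\ell$ with $E[p]$, and $\tau$ with
$\varphi$. Evaluation at $\sigma$ identifies $T_\ell$ with $E[p]$, and $\tau$
with $-\varphi$, since $\tau$ inverts $\Gamma_\ell$. This proves \eqref{fs}.
\end{proof}

We now prove Proposition \ref{nonvan}. Fix $t$ as in \eqref{kolconj}.
Apply Lemma \ref{core} repeatedly, each time with $S$ the set of primes used
so far. This gives pairwise coprime $n_1,n_2,\ldots>1$ in $\cN_{t+1}$ such that
\begin{equation}
\label{allcore}
  \dim\Sel\Bigl(\prod_{j\in J}n_j\Bigr)=1
  \quad\text{for every non-empty finite set $J$.}
\end{equation}
Apply Lemma \ref{chars} to them, with $a=1$ and with $G'$ generated by
Frobenius elements at the primes of $M$ dividing $N$.
Let $m_k$ be the product of the conductors of $\chi_1,\ldots,\chi_k$.

By \eqref{kolconj}, \eqref{allcore} and Lemma \ref{twist}(1) for the trivial
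character, $P_{m_k}^\triv\not\equiv0\bmod p^t$. Choose an $\O$-linear map
$\phi_k:E(H_{m_k})\otimes\O\to\O/p^t$ that is non-zero on this point.
By \eqref{defP}, the functions
$$
  f_k(\chi)=\phi_k(P_{m_k}^\chi)
$$
have the form required in Lemma \ref{ramsey}. Let
$X=\langle\chi_{I_1},\chi_{I_2},\ldots\rangle$ be the infinite group that it
provides.

Take a non-trivial $\chi\in X$. For some $k$ we have
$f_k(\chi)=f_k(\triv)\ne0$, so $P_{m_k}^\chi\not\equiv0\bmod p^t$.
The conductor $n$ of $\chi$ is a non-empty product of the $n_j$, so
$\dim\Sel(n)=1$ by \eqref{allcore}. Lemma \ref{twist}(1) gives
$P_n^\chi\not\equiv0\bmod p^t$, and then $\chi$ is non-vanishing by
Lemma \ref{twist}(2). By the Gross--Zagier formula, $L(E/M,\chi,s)$ has a
simple zero at $s=1$.

\end{document}
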